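# Strong-field scaling of long-range cat states in the quasiperiodic Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the probability of long-range resonant eigenstates scales with size and field strength in the XXZ chain with a golden-mean Aubry-André potential. For rings of any even length $L\ge16$ and any nonzero interaction, we prove that mid-spectrum pairs of four-site cat states, with nearly maximal correlations at distance $L/2$, persist to arbitrarily strong fields $h$. At fixed $L$ and large $h$, cat states enter any fixed interior bin of the correlation histogram with probability $h^{-3L/10+O(1)}$. Without interactions the probability is of order $h^{-L/2}$. The enhancement comes from two coupled tunneling processes around antipodal mirror centers, one of them at the bond that closes the ring. For open Heisenberg chains we prove that the full tail of the correlations at distance $r$ has exact order $h^{-r}$. The upper bounds rest on an arithmetic constraint: all simultaneous resonances share one center.

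***Introduction—*** Rare resonances between distant spins are a leading candidate for destabilizing many-body localization (MBL) [1,2]. In random-field chains they appear as nearly degenerate pairs of cat eigenstates with large system-wide correlations [3]. Padhan, Colbois, Alet and Laflorencie [4] showed numerically that quasiperiodic (QP) chains host them too. On Heisenberg rings with $L\le22$ they found heavy tails in the distribution of mid-chain correlations, saw none without interactions, and exhibited one cat pair. They left open how such pairs scale with size and field.

Mirror symmetry offers a possible mechanism. Approximate reflections of the potential can destroy single-particle localization [5], and exact ones produce long-range order in many-body eigenstates [6]. Li, Tu and Das Sarma [7] described mirror-related sites as Ising pseudospins that interactions synchronize. They later showed that symmetric spectator spins protect such resonances, and solved a hierarchical model built on this idea [8]. Faulend, Buljan and Štrkalj [9] explained slow QP dynamics by a four-level model of two interacting resonant hops. References [8,9] both suggest a link with Ref. [4]. To our knowledge, no scaling law for the probability of these eigenstates has been established in the microscopic model.

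In this Letter we prove such laws at strong field. We borrow the pseudospins and symmetric spectators of Refs. [7,8]. The new ingredients are the two-center resonance, its exponent, and upper bounds that control all competing processes.

***Overview of the main results—*** We study the Hamiltonian of Ref. [4],

$$
\mathcal H=\sum_l\left(S^x_lS^x_{l+1}+S^y_lS^y_{l+1}+\Delta S^z_lS^z_{l+1}\right)+hV,\qquad V=\sum_{l=1}^L v_lS^z_l, \tag{1}
$$

where $v_l=\cos(2\pi\beta l+\phi)$, $\beta=(\sqrt5-1)/2$, and $\phi$ is uniform in $[0,2\pi)$. We take $L$ even and $S^z_{\rm total}=0$. The correlator is $C_{ij}=\langle S^z_iS^z_j\rangle-\langle S^z_i\rangle\langle S^z_j\rangle$.

Fix $0<x_1<x_2<1$, which selects a bin in the histogram of $\ell^z=-\ln|4C_{ij}|$. Call an eigenstate a *cat* if at most a weight $\eta^2$ lies outside two spin configurations. Here $\eta>0$ is any fixed number that is small enough given $L,x_1,x_2$. We consider two probabilities over $\phi$:

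- $\mathcal P$, that some eigenstate has $4|C_{ij}|\ge x_1$;
- $\mathcal P_{\rm cat}$, that some cat eigenstate has $x_1\le4|C_{ij}|\le x_2$.

Clearly $\mathcal P_{\rm cat}\le\mathcal P$. On a ring, $(i,j)$ may be any pair at distance $L/2$. The symbols $\lesssim$ and $\asymp$ refer to $h\to\infty$, with constants that may depend on every other fixed parameter. The corresponding fractions of eigenstates obey the same power laws.

**Theorem 1 (rings).** *Let $L\ge16$.*

*(a) For every $\Delta\ne0$,*

$$
h^{-\kappa_L}\lesssim\mathcal P_{\rm cat}\lesssim h^{-(3L-2)/10},\qquad 
\kappa_L=L-3-7\left\lfloor\frac{L-6}{10}\right\rfloor<\frac{3L}{10}+7. \tag{2}
$$

*The lower bound is realized by pairs of four-site cats at energy density $1/2+O(1/L)$, with splitting $\asymp h^{1-\kappa_L}$.*

*(b) For $\Delta=0$, $\mathcal P_{\rm cat}\asymp\mathcal P\asymp h^{-L/2}$.*

**Theorem 2 (open chains).** *Let $\Delta$ be rational, for instance $\Delta=1$. For any two sites at distance $r$, $\mathcal P\lesssim h^{-r}$. If $i+j\ne L+1$, then $\mathcal P_{\rm cat}\asymp\mathcal P\asymp h^{-r}$.*

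Thus interactions raise the tail on a ring by a factor $\gtrsim h^{L/5-7}$, and cutting one bond removes the gain. Long-range cats also exist at $\Delta=0$, but on long rings they are far rarer. These are asymptotic statements at fixed $L$. They do not locate the finite-field crossover of Ref. [4].

***Resonances share a center—*** The number $z=e^{2\pi i\beta}=(-1)^{2\beta}$ is transcendental by the Gelfond-Schneider theorem [10], since $2\beta$ is an algebraic irrational. Encode a process between configurations $\sigma\neq\sigma'$, with entries $\pm1/2$, by the polynomial

$$
P(\zeta)=\sum_l(\sigma_l-\sigma'_l)\zeta^l .
$$

Let $P_-$ and $P_+$ be its lowest and highest exponents. The difference in $V$ is $\operatorname{Re}[e^{i\phi}P(z)]$, and we call the process *resonant* when this vanishes. At such a phase, its derivative in $\phi$ has modulus $|P(z)|>0$.

If $P$ and $Q$ are resonant at the same phase, then $P(z)Q(1/z)$ is real. Transcendence turns this into an identity,

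$$
P(\zeta)Q(1/\zeta)=P(1/\zeta)Q(\zeta). \tag{3}
$$

Comparing highest exponents gives

$$
P_-+P_+=Q_-+Q_+ . \tag{4}
$$

All processes that are resonant at a given phase are therefore concentric. On a ring, short processes that straddle the closing bond supply exactly one further possibility.

**Lemma.** *Fix a phase and $n\le L/3$. There are two antipodal arcs $A$ and $B$, each of at most $n$ bonds, with the following property. Every resonant process supported in an arc of at most $n$ bonds is supported in $A$ or in $B$. The distance between $A$ and $B$ is at least $L/2-n$.*

The proof is in End Matter C.

The simplest resonances occur at the mirror phases $\phi_*=-2\pi\beta c$ (mod $\pi$), with $2c$ an integer. There $v_l=\pm\cos[2\pi\beta(l-c)]$. Fields with distinct $|l-c|$ are linearly independent over $\mathbb Q$, again by transcendence. Hence the only resonant processes are exchanges of antiparallel mirror partners.

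The example in Ref. [4] fits a single-center picture. Its six named fluctuating sites form the pairs $(2,19)$, $(3,18)$ and $(5,16)$, all centered at $21/2$. Its phase $0.0554$ is close to the mirror phase $0.0669$ of that center.

***Cat states—*** We now prove the lower bound in Eq. (2), using couplings derived in End Matter A and B. Put $g=1/h$ and

$$
k=\left\lfloor\frac{L-6}{10}\right\rfloor\ge1,\qquad d=2k+1,\qquad p=\frac L2-d .
$$

Then $3k+2\le p\le3k+6$.

Take $c=(L+1)/2$ if $p$ is odd and $c=L/2$ if $p$ is even. At $\phi_*=-2\pi\beta c$, the reflection $l\mapsto\bar l=2c-l$ (mod $L$) is an exact symmetry of the ring. Set $b=c-p/2$ and $a=b-d$. The four sites $a,b,\bar b,\bar a$ cut the ring into stretches of $d,p,d,p$ bonds. The last stretch contains the closing bond. Both $(a,\bar b)$ and $(b,\bar a)$ are antipodal pairs.

Choose the other spins symmetrically:

- Fill the $2k$ sites between $a$ and $b$ with $k$ consecutive dimers $\uparrow\downarrow$, and reflect them into the opposite stretch.
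- Fill the interior of one stretch of length $p$ with up spins, and that of the other with down spins.

Make $(a,\bar a)$ and $(b,\bar b)$ antiparallel, and regard them as pseudospins $Z_1=2\sigma_a$ and $Z_2=2\sigma_b$. The four resulting states have zero magnetization. By linear independence, they span a complete eigenspace of $V(\phi_*)$ in that sector.

These states lie in the middle of the spectrum. Sums of $z^l$ and $(-z)^l$ over intervals are bounded, so their eigenvalue of $V$ is bounded uniformly in $L$. The spectrum of $V$ is symmetric, with width of order $L$.

At $\phi_*$, the effective Hamiltonian is real and commutes with the reflection $X_1X_2$. It must have the form

$$
G=E_0+t_1X_1+t_2X_2+JZ_1Z_2+\Gamma X_1X_2+\Gamma'Y_1Y_2 . \tag{5}
$$

For $\Delta\neq0$, End Matter B gives

$$
|t_{1}|\asymp|t_2|\asymp g^{p-1},\qquad |J|\asymp g^{3k},\qquad \Gamma,\Gamma'=O(g^{p+2d-1}). \tag{6}
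$$

Define $T=t_1t_2/J$, so that $|T|\asymp g^{2p-2-3k}=g^{\kappa_L-1}$. Since $p-1-3k\ge1$, we have $t_{1,2}/J=O(g)$. Since $7k+3-p\ge1$, we also have $\Gamma,\Gamma'=O(g|T|)$.

In the sector $X_1X_2=\nu=\pm1$, the eigenvalues of Eq. (5) are

$$
E_0+\nu\Gamma\pm\sqrt{(J-\nu\Gamma')^2+(t_1+\nu t_2)^2}.
$$

They form two doublets, labeled by $Z_1Z_2=s=\pm1$, each with splitting $2|T|[1+o(1)]$. Up to $o(1)$, the $s=-1$ doublet is

$$
\frac{|\uparrow_a\downarrow_b\uparrow_{\bar b}\downarrow_{\bar a}\rangle\pm|\downarrow_a\uparrow_b\downarrow_{\bar b}\uparrow_{\bar a}\rangle}{\sqrt2}\otimes|\text{spectators}\rangle . \tag{7}
$$

This is the four-site ansatz of Refs. [3,4], with $|C_{a\bar b}|\to1/4$.

Now detune the phase by $\delta=O(|T|/h)$. This adds $h\delta\,\partial_\phi V+o(T)$ to $G$. The doublets are separated by about $2|J|\gg|T|$, so each remains a two-level system. Its bias is $h\delta\gamma_s$, where

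$$
\gamma_s=\sin[\pi\beta(p+2d)]+s\sin(\pi\beta p).
$$

This is nonzero because $\beta$ is irrational. Both states of the doublet therefore have

$$
4|C_{a\bar b}|=\frac{T^2}{T^2+(h\delta\gamma_s)^2}+o(1). \tag{8}
$$

This is the usual two-level line shape [1,2]. Near $\phi_*$, the doublet satisfies $4|C_{a\bar b}|>x$ with probability

$$
\frac{|T|}{\pi h|\gamma_s|}\sqrt{\frac{1-x}{x}}\;[1+o(1)]\asymp h^{-\kappa_L}. \tag{9}
$$

Taking the difference between $x=x_1$ and $x=x_2$ proves the lower bound.

The value $3/10$ reflects a balance. Tunneling across $p$ bonds costs about $p$ powers of $g$. Coupling two pseudospins across $d$ bonds, with no spin transferred, costs about $3d/2$ powers. With $p+d=L/2$, the two costs meet at $3L/10$. End Matter C shows that no other cat does better, up to a bounded change in the exponent.

***Conclusions—*** We have established long-range cat pairs in the QP Heisenberg ring for every even $L\ge16$, together with their splitting, line shape and probability exponent per site. The strong-field exponent of the cat contribution is $3/10$ with interactions and $1/2$ without them. Open chains have exponent $1$ per unit distance in both cases. Mid-chain correlations on rings are thus sensitive to the second mirror center created by the boundary condition, which should be kept in mind in finite-size studies.

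Two questions remain. First, our thresholds in $h$ are not uniform in $L$, so the results do not decide the stability of MBL at fixed field. Second, on interacting rings the upper bound covers cats in bins away from $\ell^z=0$. For the full tail $\mathcal P$ on those rings we have proved only the lower bound.

# End Matter

## A. Effective Hamiltonian

Fix any phase $\phi_*$, and call the joint eigenspaces of $V(\phi_*)$ and $S^z_{\rm total}$ *blocks*. For $\phi$ near $\phi_*$, the map $S\mapsto[S,V(\phi)]$ is invertible on magnetization-conserving matrices with no block-diagonal part.

The analytic implicit function theorem then gives a unique small real antisymmetric $S=O(g)$ of this kind such that

$$
G=e^S\mathcal He^{-S}=hV(\phi)+\sum_{m\ge1}g^{m-1}K_m(\phi) \tag{10}
$$

is block diagonal. The series converges uniformly near $\phi_*$ for large $h$. By uniqueness, $G$ inherits any lattice symmetry of $\mathcal H$ that preserves the blocks.

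Let $G_n$ be the truncation to $m\le n$. Then

$$
G-G_n=O(g^n),\qquad \partial_\phi G=h\,\partial_\phi V+O(1).
$$

In a small enough neighborhood, different blocks of a given magnetization have disjoint spectra for large $h$. Finitely many such neighborhoods cover all phases, so it suffices to prove upper bounds in one of them.

The $K_m$ are computed recursively using three operations: commutators, selection of resonant matrix elements, and division by nonresonant energy differences. The last two depend only on which spins are flipped and in which direction, so they preserve supports.

Give each bond independent flip-flop and Ising couplings. Then $K_m$ is a sum of monomials of degree $m$ in these couplings. Suppose the perturbation splits between two commuting algebras that are stable under the three operations. Then $S$ and the $K_m$ split as well, and mixed monomials vanish. This is the standard linked-cluster argument [11]. It gives the following rules.

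**(i)** The bonds of a nonzero monomial form an arc or the whole ring, and it acts only on their sites.

**(ii)** In an arc, two adjacent bonds cannot both carry only Ising factors. Otherwise their common site enters only through $S^z$, and the two sides generate commuting algebras.

**(iii)** In an arc, a bond with no net spin transfer carries an even number of flip-flop factors.

By (ii), at most $\lceil d/2\rceil$ of any $d$ consecutive bonds carry only Ising factors. Combining this with (iii), a stretch of $d$ bonds without net transfer requires at least

$$
\lceil d/2\rceil+2\lfloor d/2\rfloor=\lfloor3d/2\rfloor \tag{11}
$$

factors.

We also need the exchange of sites $i,j$ along an arc of $r$ bonds, when $v_i=v_j$ and the intermediate fields differ from this value. At the lowest order $m=r$, each bond carries one flip-flop and no Ising factor. A Jordan-Wigner transformation on the arc makes these terms quadratic, and the recursion preserves quadratic forms. The amplitude is therefore the one-particle path product

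$$
t=\pm2^{-r}g^{r-1}\prod_{l\ \text{between}\ i,j}\frac1{v_i-v_l}, \tag{12}
$$

whatever the intermediate spins.

## B. Couplings of the four-site cats

We prove Eq. (6).

*Single flips.* Flipping either pseudospin requires at least $p$ bonds. Only one arc attains this minimum, and its intermediate fields differ from those at its ends. Equation (12) gives $|t_{1,2}|\asymp g^{p-1}$.

*Double flips.* An arc containing all four sites contains three of the four stretches. Since $d\le p$, it has at least $p+2d$ bonds. Hence $\Gamma,\Gamma'=O(g^{p+2d-1})$.

*The coupling $J$.* A diagonal term that depends on both pseudospins must cross a stretch of $d=2k+1$ bonds. By Eq. (11), its degree is at least $3k+1$. Equality forces a unique pattern on that stretch: two flip-flops on each of the $k$ dimers, and one Ising factor on each of the other $k+1$ bonds.

Keep only these couplings on the stretch from $a$ to $b$. No process on this stretch is resonant, so the diagonal entries of $G$ are ordinary perturbed eigenvalues. An isolated dimer $\uparrow\downarrow$ in fields $f,f'$ has energy

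$$
E=\frac D2+\frac1{4D}+\dots,\qquad D=f-f' .
$$

Its leading cross susceptibility is $\chi=\partial_f\partial_{f'}E=-1/(2D^3)$.

To first order in an Ising bond joining two otherwise decoupled pieces, the energy shift is $\Delta$ times the product of the adjacent magnetizations. The field $\Delta\sigma_a$ changes the magnetization at the far end of the first dimer by $\Delta\sigma_a\chi_1$. This change acts as a static field on the next dimer. Induction gives the term

$$
\Delta^{k+1}\sigma_a\sigma_b\prod_{m=1}^k\chi_m .
$$

The reflected stretch contributes equally, and $\sigma_a\sigma_b=\sigma_{\bar a}\sigma_{\bar b}=Z_1Z_2/4$. Thus

$$
J=\frac{\Delta^{k+1}}2\prod_{m=1}^k\frac{-g^3}{2(v_{a+2m-1}-v_{a+2m})^3}\;[1+O(g)] . \tag{13}
$$

The leading coefficient is nonzero for every $\Delta\ne0$.

## C. Upper bound on the ring

**Proof of the Lemma.** Consider resonant processes supported in arcs of at most $n\le L/3$ bonds. Call $P$ *interior* if $P_+-P_-\le n$, and put $c(P)=(P_-+P_+)/2$.

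Otherwise $P$ straddles the closing bond. Its support then lies in $[1,\lambda]\cup[\mu,L]$, contains $\lambda$ and $\mu$, and satisfies $\lambda+L-\mu\le n$. In particular, $\lambda\le n$ and $\mu\ge L-n+1$. Put $c(P)=(\lambda+\mu)/2$.

We show that $c(P)=c(Q)$ for any two such processes. By Eq. (3), the exponents of $P(\zeta)Q(1/\zeta)$ are symmetric about zero.

*Both interior.* This is Eq. (4).

*$P$ straddling and $Q$ interior.* Equation (4) gives $1+\mu\le Q_-+Q_+\le\lambda+L$. Together with $Q_+-Q_-\le n$, this yields

$$
2(\lambda-Q_-)\le3n-L-1<0,\qquad 2(\mu-Q_+)\ge L-3n+1>0 .
$$

So $\lambda-Q_-$ is the largest negative exponent, and $\mu-Q_+$ is the smallest positive one. Symmetry gives $\lambda+\mu=Q_-+Q_+$.

*Both straddling.* Products of pieces on the same side of the closing bond have exponents of modulus below $n$. The two cross products have exponents at most $\lambda_P-\mu_Q<-n$ and at least $\mu_P-\lambda_Q>n$, respectively. Both extremes are attained. Symmetry gives $\lambda_P+\mu_P=\lambda_Q+\mu_Q$.

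Let $c$ be the common value, chosen arbitrarily if there is no such process. Take $A$ and $B$ to be the sites within ring distance $n/2$ of $c$ and $c+L/2$. Interior processes lie in $A$ and straddling ones lie in $B$. ∎

**Decoupling.** Let $n$ be the largest integer below $(3L-2)/10$, and apply the Lemma at $\phi_*$. All spins outside $A\cup B$ commute with $G_n$.

Suppose the arc of a monomial in $G_n$ meets both $A$ and $B$. It then crosses a stretch between them of $d\ge L/2-n$ bonds. Its flips lie entirely in $A$ or entirely in $B$, and hence on one side of that stretch. No spin is transferred across the stretch. By Eq. (11), its degree is at least

$$
\frac{3(L/2-n)-1}{2}>n,
$$

which is impossible. For each pattern $\tau$ of the outside spins, we therefore have $G_n=H_A+H_B$, with the two terms acting on $A$ and $B$ separately.

**Splitting a cat.** Take a cat eigenstate in the prescribed bin, with energy $E$. For large $h$, its image under $e^S$ is

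$$
\psi=\alpha|\sigma\rangle+\alpha'|\sigma'\rangle+O(\eta),
$$

with $\sigma,\sigma'$ in one block. For small $\eta$, these configurations differ at both antipodal sites, and $4|C_{ij}|=4|\alpha\alpha'|^2+O(\eta)$. Label them so that $|\alpha|\ge|\alpha'|$. The bin condition bounds both $|\alpha'|$ and $|\alpha|^2-|\alpha'|^2$ away from zero.

We construct an orthogonal projector $\Pi$ with

$$
[G_n,\Pi]=O(g^n),\qquad \Pi\psi=\alpha|\sigma\rangle+O(\eta). \tag{14}
$$

If $\sigma$ and $\sigma'$ differ at a site outside $A\cup B$, project that spin onto its value in $\sigma$.

Otherwise they share an outside pattern $\tau$. Neither arc contains two antipodal sites, so they differ in both $A$ and $B$. Project $\psi$ onto $\tau$, and let $\rho$ be the reduced density matrix of the result on $A$. The projected vector is an eigenvector of $H_A+H_B$ up to $O(g^n)$. Taking a partial trace gives $[H_A,\rho]=O(g^n)$. Moreover,

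$$
\rho=|\alpha|^2|\sigma_A\rangle\langle\sigma_A|+|\alpha'|^2|\sigma'_A\rangle\langle\sigma'_A|+O(\eta).
$$

Its top eigenvalue is separated from the rest by a fixed gap. The contour formula for the corresponding spectral projector shows that it commutes with $H_A$ up to $O(g^n)$. Its product with the projector onto $\tau$ satisfies Eq. (14).

In both cases,

$$
f=\Pi\psi/\alpha=|\sigma\rangle+O(\eta),\qquad f'=(1-\Pi)\psi/\alpha'=|\sigma'\rangle+O(\eta)
$$

are eigenvectors of $G$ at the same energy $E$, up to errors $O(g^n)$.

**Width of the resonance.** Suppose two phases $\phi_1,\phi_2$ in the neighborhood both support such a cat on $(\sigma,\sigma')$. Evaluating $\langle f_2|G(\phi_2)-G(\phi_1)|f_1\rangle$ in two ways gives

$$
E_2-E_1=h(\phi_2-\phi_1)\left[\partial_\phi V_\sigma(\phi_*)+O(\eta+\delta_0+g)\right]+O(g^n),
$$

where $\delta_0$ is the radius of the neighborhood. The vectors $f'$ give the same equation with $\sigma'$.

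The two slopes differ by $|P(z)|>0$. For small $\eta$ and $\delta_0$, subtraction yields $|\phi_2-\phi_1|=O(g^{n+1})$. There are finitely many pairs $(\sigma,\sigma')$, and $n+1\ge(3L-2)/10$. This completes the proof of Theorem 1(a).

## D. Single exchanges and the noninteracting limit

**Lower bound in Theorem 2.** Take the mirror phase centered at $c=(i+j)/2$. Make $i,j$ antiparallel and all other mirror partners parallel.

Since $i+j\ne L+1$ and $L$ is even, at least two sites have no distinct partner. We can therefore reach zero magnetization: point half of the spectator pairs up, rounding down, and adjust the unpaired sites.

The resulting block has dimension two. Its diagonal entries differ by a function of $\phi$ with slope $\asymp h$, which vanishes within $O(g)$ of $\phi_*$. There, by Eq. (12), its off-diagonal entry has magnitude $\asymp g^{r-1}$. Cats thus occupy the prescribed bin over a phase interval of length $\asymp g^r$.

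**Lower bound in Theorem 1(b).** Use the same construction on the ring, with $i=1$ and $j=1+L/2$. Two arcs now contribute through Eq. (12). Interior sites satisfy $|l-c|<L/4$ on one arc and $|l-c|>L/4$ on the other. The two denominator products have different degrees as Laurent polynomials in the transcendental number $e^{i\pi\beta}$. They cannot cancel, so $\mathcal P_{\rm cat}\gtrsim h^{-L/2}$.

**Upper bound in Theorem 1(b).** For large $h$, the discriminant of $\mathcal H$ is a nonzero trigonometric polynomial in $\phi$. Outside finitely many phases, the spectrum is simple, and at $\Delta=0$ the eigenstates are Slater determinants. Wick's theorem gives

$$
C_{ij}=-\Big|\sum_{m\ \rm occupied}\varphi_m(i)\varphi_m(j)\Big|^2 .
$$

If $4|C_{ij}|\ge x_1$, some orbital has amplitudes bounded away from zero on both sites. The one-particle eigenvalue equation then forces $v_i-v_j=O(g)$.

At a phase with $v_i=v_j$, no third site has the same field, because $\beta$ is irrational. The one-particle block is two-dimensional. Its detuning has slope $\asymp h$, and its off-diagonal entry is $O(g^{L/2-1})$. The required mixing is confined to a phase interval of length $O(g^{L/2})$.

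## E. Upper bound for open chains

Here we must treat arbitrary eigenstates, whose energy curves could in principle meet tangentially. We exclude this by mapping the problem algebraically to one in which the relevant level differences are monotone.

**Reduction to a matrix inverse.** Work in one block at $\phi_*$. If it is one-dimensional, its eigenstate has $C_{ij}=O(g)$. Otherwise Eq. (4) defines a center $c$. Let

$$
\mathcal O=\{l:|l-c|\ge r/2\}.
$$

This set contains $i$ or $j$. By rule (i) and Eq. (4), its spins commute with $G_{r-1}$.

If $4|C_{ij}|\ge x_1$, the Cauchy-Schwarz inequality bounds both spin variances from below. The transformed eigenstate then has weights bounded away from zero on two different patterns $\tau,\tau'$ of $\mathcal O$. The restrictions $G^\tau,G^{\tau'}$ of $G_{r-1}$ must have eigenvalues within $O(g^{r-1})$ of each other. Hence

$$
M=g\left(G^\tau\otimes1-1\otimes G^{\tau'}\right) \tag{15}
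$$

has an eigenvalue $O(g^r)$. It suffices to show that this happens on a set of phases of measure $O(g^r)$.

Write $e^{i\phi}=w(1+u)$, with $w=e^{i\phi_*}$. The matrix $M(u,g)$ is rational in $u$ and polynomial in $g$. At $g=0$ it is diagonal, with entries

$$
wP(z)\,[u+O(u^2)],
$$

where $P$ runs over the processes between the two patterns. In particular, the phases in question lie within $O(g)$ of $\phi_*$.

Each such $P$ is centered at $c$ and flips a spin in $\mathcal O$. Its highest exponent is therefore the rightmost site where $\tau$ and $\tau'$ differ. All these polynomials have the same leading coefficient.

**A monotone conjugate.** Choose a real transcendental $\tilde z$ so large that all $P(\tilde z)$ have the same sign. Since $z$ is transcendental, there is a field automorphism $\iota$ of $\mathbb C$ with $\iota(z)=\tilde z$. It fixes the rational number $\Delta$.

Resonance implies $w^2=-P(1/z)/P(z)$, so $\iota(w)^2$ is real. Write $\iota(w)=\omega w_0$, with $w_0\neq0$ real and $\omega\in\{1,i\}$. For real $u$, the conjugated fields are $\omega$ times real numbers.

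Each $K_m$ is a symmetric matrix of rational functions of the fields, with rational coefficients, homogeneous of degree $1-m$. Let $M^\iota$ denote $M$ with $\iota$ applied to its coefficients. Then

$$
N(u,g)=\omega^{-1}M^\iota(u,\omega g)
$$

is real symmetric for real $u,g$. It is analytic near $(0,0)$, because $\iota$ maps nonzero denominators to nonzero numbers.

The derivative $\partial_uN(0,0)=\operatorname{diag}[w_0P(\tilde z)]$ is definite. Taking the imaginary part of the quadratic form of $N$ gives

$$
\|N(u,g)^{-1}\|\lesssim|\operatorname{Im}u|^{-1} \tag{16}
$$

for small complex $u$ and small real $g$.

**Transferring the bound.** The set on which Eq. (15) has an eigenvalue at most a fixed multiple of $g^r$ in modulus is semialgebraic in $\big(\tan[(\phi-\phi_*)/2],\,g\big)$. For small $g>0$, it is therefore a finite union of points and intervals whose endpoints are Puiseux series in $g$ [12].

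Suppose its measure is not $O(g^r)$. Then one interval has length $\asymp g^\theta$, with rational $1\le\theta<r$. Let $u_0(g)$ be one endpoint in the coordinate $u$, truncated after order $g^\theta$. Expand

$$
M\big(u_0(g)+g^\theta y,\,g\big)^{-1}=g^{-\xi}\,[R(y)+o(1)],
$$

where $R$ is a nonzero matrix of rational functions. The expansion is locally uniform away from finitely many $y$.

In the coordinate $y$, the interval converges to a segment of positive length. Evaluating near a generic point of that segment gives $\xi\ge r$.

The exponent $\xi$ depends only on which coefficients vanish. It is unchanged by applying $\iota$ and replacing $g$ by $\omega g$. In the conjugated expansion, a generic complex $y$ gives $|\operatorname{Im}u|\gtrsim g^\theta$. Equation (16) then gives $\xi\le\theta<r$, a contradiction.

Summing over the finitely many patterns, blocks and neighborhoods yields $\mathcal P\lesssim h^{-r}$. This completes the proof of Theorem 2. ∎
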